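\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ac}{\textup{\textbf{(A$_C$)}}}
\newcommand{\Af}{\textup{\textbf{(A$_F$)}}}
\newcommand{\An}{\textup{\textbf{(A$_N$)}}}
\newcommand{\Aj}{\textup{\textbf{(A$_J$)}}}

\title{Time-Monotone Forward Performance in Incomplete Markets with Jumps:\\ A Nonlinear Choquet--Deny Theorem}
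\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the time-monotone forward investment performance processes (FIPPs) of an incomplete market with convex portfolio constraints, when returns follow a L\'evy process or are i.i.d.\ in discrete time. The forward Hamilton--Jacobi--Bellman (HJB) equation is then ill-posed, nonlocal and fully nonlinear. Utilities are only assumed to be concave and nondecreasing. Under a non-lattice condition, which cannot be dropped, relative risk aversion converges along the optimal wealth process under a canonical change of measure. The law of the limit, together with the marginal utility at infinite wealth, determines the normalized FIPP. In the standard jump models the law alone suffices and every law occurs, so the normalized FIPPs are homeomorphic to the space of all probability measures on $[0,\infty)$. We construct the FIPP with a given law as the long-horizon limit of a Nash bargaining problem among power investors who share one portfolio.
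\end{abstract}

\section{Introduction}

In the portfolio problem of \cite{Merton}, a utility is prescribed at a terminal date and all earlier criteria follow by backward induction. The forward approach of \cite{MZ09} has no terminal date. It asks for utilities $U_t$, $t\geq0$, each of which is the value function of every later one. Such a family is called a forward investment performance process, or FIPP. It solves an HJB equation in the ill-posed direction of time, so the first task is to find out which solutions exist.

The known answers rest on a linearization. Consider the time-monotone FIPPs, which have no volatility of their own. With continuous prices and no constraints, \cite{MZ10} and \cite{BRT} reduce the problem to the heat equation. Widder's theorem then labels the solutions by measures: the initial inverse marginal utility must have the form $\int y^{-1/\gamma}m(d\gamma)$. Extensions of Widder's theorem are used by \cite{NT} and \cite{ASS} in diffusion factor models whose HJB equation can be linearized. In discrete time, the predictable FIPPs of \cite{AZZ} lead to a linear integral equation when the market is complete. That equation is analyzed in \cite{SZ}, \cite{Ang} and, most recently, \cite{AZ}.

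Without a linearization, most results concern homothetic criteria; see \cite{Zit}, \cite{CM} and \cite{LZ}. Other criteria have been obtained in It\^o markets by choosing a suitable volatility (\cite{EKM}, \cite{AS}), or studied through expansions (\cite{SSZ}). Our starting point is the work of Bo, Capponi and Zhou \cite{BCZ}. They characterize power FIPPs in semimartingale markets with jumps and convex constraints, and give the time-monotone ones explicitly. In the Brownian theory, these are the solutions for which $m$ is a point mass. To our knowledge, neither the existence nor the classification of the remaining solutions has been established in general incomplete markets with jumps, even when returns have stationary independent increments. In such markets, investors with different risk aversions use different state prices, and the dual equation is nonlinear too.

In this paper, we solve both problems for returns with stationary independent increments, in continuous or discrete time. We make no assumption on the smoothness, growth or risk aversion of the FIPP. To each FIPP we attach the law of its long-run relative risk aversion. Theorem~\ref{thm:general} shows that this law and the marginal utility at infinity determine the FIPP, and that every law with all exponential moments is attained. Theorem~\ref{thm:jump} gives a homeomorphism onto all probability measures on $[0,\infty)$ when constraints are polyhedral and every portfolio is exposed to downward jumps and to unbounded upward jumps. These results are nonlinear counterparts of the theorem of Choquet and Deny (\cite{CD}, \cite{Deny}), by which the positive solutions of a convolution equation are mixtures of exponentials.

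Since solutions cannot be added, Choquet theory is not available. We work instead with the graph of the marginal utility. Viewed from the optimal wealth and its marginal utility, the support function of this graph is a bounded supermartingale. Its limit has so many symmetries that it must come from a power utility. For uniqueness, we show that the limiting power curve supports the whole graph up to a factor that is bounded in probability. This yields a zero--one law, and Chebyshev's association inequality completes the argument. For existence, we use a bargaining problem whose weights reappear as the prescribed law. No regularity theory for the HJB equation is needed.

Section~\ref{sec:model} sets up the market. Section~\ref{sec:char} states the classification and proves the convergence of risk aversion. Section~\ref{sec:unique} proves uniqueness, and Section~\ref{sec:exist} carries out the construction. The Appendix contains the proofs of the technical lemmas.

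\medskip
\noindent{\bf List of symbols}

\noindent{\footnotesize\begin{tabular}{ll}
\hline
$\cU$ & Concave nondecreasing functions $V:(0,\infty)\to\R$, with $V(0):=V(0+)$\\
$g_\gamma$, $g_\gamma^*$ & $g_\gamma(x)=\int_1^x s^{-\gamma}ds$ for $\gamma\geq0$, and $g_\gamma^*(y)=\sup_{x>0}\{g_\gamma(x)-xy\}$\\
$\theta$ & $\gamma/(1+\gamma)\in[0,1)$; a measure on $\gamma$ and its image on $\theta$ carry the same name\\
$z'/z$, $z^\theta$ & $(x'/x,y'/y)$ and $x^\theta y^{1-\theta}$, for $z=(x,y)$ and $z'=(x',y')$\\
$E$, $E^Q$ & Expectations under the physical measure $P$ and under $Q$\\
\hline
\end{tabular}}

\section{The Model}\label{sec:model}

We describe the market in Section~\ref{sec:market}, the performance criterion in Section~\ref{sec:fipp}, and the conditions on the return distribution in Section~\ref{sec:cond}.

\subsection{Market model and budget constraint}\label{sec:market}

The time set $\mathbb{T}$ is either $[0,\infty)$ or $\{0,1,2,\ldots\}$. The return process $R$ is $\R^d$-valued, starts at zero, has stationary independent increments, and generates the filtration. In continuous time it is a L\'evy process with triplet $(b^R,c^R,F)$. In discrete time, $F$ is the law of $R_1$. Cash earns no interest.

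Portfolio proportions are restricted to a closed convex set $C\subset\R^d$ containing the origin. Adding the budget constraint gives the set
\[
K:=\{\pi\in C;\ F(\{u;\ 1+\pi^\top u<0\})=0\}.
\]
Throughout the paper we assume:
\begin{itemize}
\item[\Ac] The set $K$ is compact.
\item[\Af] $\int_{|u|>1}|u|^2F(du)<\infty$.
\end{itemize}

\subsection{Admissible trading strategies and FIPP}\label{sec:fipp}

An admissible strategy is a predictable $K$-valued process $\pi$. Its wealth process is $x\mathcal{E}(\pi\cdot R)$. Let $\cX_t$ be the set of all $\mathcal{E}_t(\pi\cdot R)$ with $\pi$ admissible, and define
\begin{equation}\label{eq:S}
S_tV(x):=\sup_{X\in\cX_t}E[V(xX)],\qquad V\in\cU.
\end{equation}
We write $\cX:=\cX_1$, $S:=S_1$ and $\beta:=\sup_{X\in\cX}E[X]\geq1$.

\begin{definition}[Time-monotone FIPP]\label{def:fipp}
A time-monotone FIPP, or simply a FIPP, is a deterministic family $(U_t)_{t\in\mathbb{T}}$ in $\cU$ such that $U_s=S_{t-s}U_t$ for all $s<t$. It is \emph{normalized} if $U_0(1)=0$ and $1\in\partial U_0(1)$. A wealth process $X^*$ is \emph{optimal} if $U_t(X_t^*)$ is a martingale.
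\end{definition}

This is the self-generation property of \cite{Zit}. It imposes the usual supermartingale and martingale conditions from every starting time and wealth. In discrete time it defines the deterministic predictable FIPPs. In continuous time it is the dynamic programming form of the forward HJB equation
\begin{align}\label{eq:hjb}
0=\partial_tU+\sup_{\pi\in K}\Big\{&\pi^\top b^Rx\,\partial_xU+\tfrac12\pi^\top c^R\pi\,x^2\partial^2_{xx}U\nonumber\\
&+\int\big[U_t(x+x\pi^\top u)-U_t(x)-\pi^\top u\,\mathbf{1}_{|u|\leq1}\,x\,\partial_xU\big]F(du)\Big\}.
\end{align}

\begin{lemma}\label{lem:basic}
The following statements hold:
\begin{itemize}
\item[\rm(i)] $\cX_t$ is convex and weakly compact in $L^2$.
\item[\rm(ii)] The supremum in \eqref{eq:S} is attained. The map $S_t:\cU\to\cU$ is continuous for pointwise convergence, and $S_sS_t=S_{s+t}$.
\item[\rm(iii)] $V(x)\leq SV(x)\leq V(\beta x)$ and $(SV)'(\infty)=\beta V'(\infty)$.
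\item[\rm(iv)] Every FIPP has an optimal wealth process for each initial wealth $x>0$.
\end{itemize}
\end{lemma}

By (ii), every sequence in $\cU$ with $U_n=SU_{n+1}$ extends uniquely to a FIPP. We may therefore work at integer times.

\subsection{Conditions on the return distribution}\label{sec:cond}

For $\gamma>0$, let $X_\gamma>0$ be the unique maximizer of $E[g_\gamma(X)]$ over $\cX$. The first condition below is our third standing assumption. The second is imposed only where stated.
\begin{itemize}
\item[\An] (i) For no $\gamma>0$ is $\log X_\gamma$ a.s.\ confined to a lattice $\alpha+\sigma\mathbb{Z}$. (ii) No maximizer of $E[X]$ over $\cX$ is constant on $\{X>0\}$.
\item[\Aj] The set $C$ is polyhedral, possibly $\R^d$. Every nonzero $\pi\in K$ satisfies $F(\pi^\top u<0)>0$, and $F(\pi^\top u>M)>0$ for all $M$.
\end{itemize}
Condition \An-(i) implies $\beta>1$, since otherwise $X_\gamma=1$. We use \Aj\ only through the next lemma.

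\begin{lemma}\label{lem:jump}
Let \Aj\ hold.
\begin{itemize}
\item[\rm(i)] Every $X\in\cX$ other than the constant $1$ is unbounded.
\item[\rm(ii)] There is $\rho>0$ with the following property. If $X\in\cX$, $X\geq1-\rho$ and $1<\ell\leq1+\rho$, then some $X'\in\cX$ satisfies $X'\geq X\{2-1/(X\wedge\ell)\}$.
\end{itemize}
\end{lemma}

\begin{example}\label{ex:models}
Suppose that some $\pi\in K$ has positive expected return. The optimal power portfolio is constant: $X_\gamma=\mathcal{E}_1(\pi_\gamma^\top R)$ for some $\pi_\gamma\in K$ (see Theorem 3.2 in \cite{Nutz}, and \cite{Kar} for $\gamma=1$). Here $\pi_\gamma\neq0$. Hence \An-(i) holds if $c^R$ is positive definite, or if $F$ has a nonzero absolutely continuous part.

Part (ii) follows from part (i) under \Aj, by Lemma~\ref{lem:jump}. It also follows if no portfolio in $K$ can lose everything in one jump, because a constant maximizer of $E[X]$ would equal every $X_\gamma$.

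In particular, let $F$ be carried by $(-1,\infty)^d$, have a positive density there, and satisfy \Af. Let $C$ be polyhedral. Then $K$ is the intersection of $C$ with the unit simplex, and all four assumptions hold. This covers the Merton, Kou, variance gamma, normal inverse Gaussian and CGMY models with square-integrable prices, as well as lognormal returns in discrete time.
\end{example}

\section{Time-Monotone FIPP: Characterization and Long-Run Risk Aversion}\label{sec:char}

Section~\ref{sec:main} states the main results. Section~\ref{sec:curves} introduces the objects used in their proofs, and Section~\ref{sec:shape} proves that risk aversion converges.

\subsection{Characterization of the FIPPs}\label{sec:main}

We take $\Omega=\Omega_1^{\mathbb{N}}$, where the i.i.d.\ coordinates record the returns over successive unit periods. Let $\cG_n$ be the uncompleted $\sigma$-algebra of the first $n$ coordinates. By Kolmogorov's theorem, a nonnegative $(\cG_n)$-martingale of mean one is the density process of a probability measure on $\Omega$.

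\begin{theorem}\label{thm:general}
Let \Ac, \Af\ and \An\ hold.
\begin{itemize}
\item[\rm(i)] Every nonconstant FIPP $U$ is continuously differentiable and strictly increasing in wealth, so a positive affine map normalizes it. Let $U$ be normalized and let $X^*$ be optimal with $X^*_0=1$. Then $X_n^*U_n'(X_n^*)$ is the density process of a probability measure $Q$, and there is a $[0,\infty)$-valued random variable $\gamma^*$ such that, $Q$-a.s.,
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac{U_n'(\lambda X_n^*)}{U_n'(X_n^*)}=\lambda^{-\gamma^*},\qquad\lambda>0.
\end{equation}
The law $m^U$ of $\gamma^*$ under $Q$ does not depend on the choice of $X^*$.
\item[\rm(ii)] A normalized FIPP $U$ is determined by $m^U$ and the number $U_0'(\infty)$.
\item[\rm(iii)] Let $m$ be a probability measure on $[0,\infty)$ with $\int e^{s\gamma}m(d\gamma)<\infty$ for all $s$. Then there is a normalized FIPP with $m^U=m$ and
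\begin{equation}\label{eq:bounds}
\int g_\gamma(x)\,m(d\gamma)\leq U_0(x)\leq\inf_{y>0}\Big\{xy+\int g_\gamma^*(y)\,m(d\gamma)\Big\},\qquad x>0.
\end{equation}
\end{itemize}
\end{theorem}

We call $m^U$ the \emph{risk-aversion measure} of $U$. On a finite horizon, $Q$ is the measure used by \cite{KSi} to study second derivatives of value functions.

\begin{theorem}\label{thm:jump}
Let \Ac, \Af, \An\ and \Aj\ hold. Then $U\mapsto m^U$ is a bijection from the normalized FIPPs onto the probability measures on $[0,\infty)$. It is a homeomorphism for pointwise convergence of FIPPs and weak convergence of measures. Its inverse $m\mapsto U^m$ is given by the limit \eqref{eq:formula} below.
\end{theorem}

Thus, under \Aj, a nonconstant initial utility can be continued for all time if and only if it is a positive affine transform of some $U_0^m$. Without \Aj, for instance in a Black--Scholes market with a leverage limit, we still obtain a bijection on a natural class.

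\begin{corollary}\label{cor:compact}
Let \Ac, \Af\ and \An\ hold. Consider the normalized FIPPs such that
\begin{equation}\label{eq:poly}
U_0'(x)\leq M(x^{-p}+x^{-q}),\quad x>0,\qquad\text{for some }M\text{ and }0<p\leq q.
\end{equation}
They correspond bijectively to the probability measures with compact support in $(0,\infty)$, and \eqref{eq:poly} implies $m^U([p,q])=1$. In particular, for $\gamma>0$ the power FIPP is the only FIPP with $U_0=g_\gamma$.
\end{corollary}

\begin{remark}
The right side of \eqref{eq:bounds} is the utility with inverse marginal $\int y^{-1/\gamma}m(d\gamma)$, whenever that integral is finite. This is the form found by \cite{MZ10} and \cite{BRT}. The point masses give the time-monotone power FIPPs of \cite{BCZ}, and Corollary~\ref{cor:compact} shows that their power form need only be assumed at time zero. The markets in \cite{BCZ} are more general than ours, since their characteristics may be random. We also note that our uniqueness statements are in terms of $m^U$. Outside the power case, we do not prove that $U_0$ alone determines $U$.
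\end{remark}

\begin{remark}\label{rem:lattice}
Condition \An-(i) is necessary for \eqref{eq:limit}. Suppose $\log X_\gamma\in\alpha+\sigma\mathbb{Z}$ with $\sigma>0$, and put $k:=E[X_\gamma^{1-\gamma}]$. Take a nonconstant smooth $\sigma$-periodic function $f$ with $f(0)=1$ and $|f'|<\gamma f$, and set
\[
U_n'(x):=k^{-n}x^{-\gamma}f(\log x-n\alpha).
\]
Then $U_{n+1}'(xX_\gamma)=U_n'(x)X_\gamma^{-\gamma}/k$. The first-order condition for $X_\gamma$ shows that it is also optimal for $U_{n+1}$, and that $(SU_{n+1})'=U_n'$. With suitable constants of integration, $U$ is a FIPP. The ratio in \eqref{eq:limit} equals $\lambda^{-\gamma}f(\log\lambda)$ for every $n$. Oscillating solutions of this kind appear for the binomial model in \cite{AZZ}.
\end{remark}

\begin{example}[Integrated factor]
Let $\Xi$ be a factor process independent of the L\'evy process $R$, and let $\tau_t=\int_0^tf(\Xi_s)ds$, where $f$ lies between two positive constants. The returns $R_{\tau_t}$ have stochastic volatility and jump intensity. Given $\Xi$, the time change is deterministic. Hence, for every FIPP $U$ above, $U_{\tau_t}(x)$ is a forward performance process in the new market, with optimal wealth $X^*_{\tau_t}$. This gives non-homothetic criteria of the integrated factor form of \cite{BCZ}.
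\end{example}

\subsection{Marginal utility curves and trajectories}\label{sec:curves}

A \emph{curve} is a set $\Gamma=\{(x(r),y(r));\ r\in\R\}\subset[0,\infty)^2$, where $x(\cdot)$ is nondecreasing, $y(\cdot)$ is nonincreasing and $x(r)-y(r)=r$. This is the parametrization of \cite{Minty}. Both functions are $1$-Lipschitz. Curves converge if their parametrizations converge pointwise, which is the same as convergence as closed sets. A sequence of curves that meet a fixed bounded set has a convergent subsequence. For $z\in(0,\infty)^2$, the set $\Gamma/z$ is a curve, and it depends continuously on $(\Gamma,z)$.

Each $V\in\cU$ defines the curve $\Gamma(V):=\{(x,y);\ x\geq0,\ y\in\partial V(x)\}$. Pointwise convergence in $\cU$ implies convergence of these curves. We put $G_\theta:=\Gamma(g_\gamma)$, so that $G_\theta=\{z;\ z^\theta=1\}$ for $\theta\in(0,1)$. The \emph{support function} of a curve is
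\[
\varphi(a,b):=\inf_{(x,y)\in\Gamma}(ax+by),\qquad a,b\geq0.
\]
It is concave, nondecreasing and positively homogeneous. It carries the same indices as its curve.

As in \cite{KSch}, let $\cY:=\{Y\geq0;\ E[XY]\leq1\text{ for all }X\in\cX\}$. This set contains the constant $1/\beta$. We call $(X,Y)\in\cX\times\cY$ a \emph{dual pair} if $E[XY]=1$. An adapted nonnegative sequence $(X_n)$ is a \emph{wealth sequence} if, a.s., $X_{n+1}$ belongs to $X_n\cX$ as a function of the $(n+1)$th coordinate. A \emph{deflator} $(Y_n)$ is defined in the same way from $\cY$. Both classes are convex and closed under a.s.\ convergence, by Lemma~\ref{lem:basic}-(i), Fubini's theorem and Fatou's lemma. The product of a wealth sequence and a deflator is a supermartingale.

\begin{definition}[Trajectory]
A trajectory of the curves $(\Gamma_n)$ is a sequence $Z_n=(X_n,Y_n)$, where $X$ is a wealth sequence, $Y$ is a deflator, $Z_n\in\Gamma_n$ a.s., and $XY$ is a martingale.
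\end{definition}

A trajectory may also start at a later time $n$, in which case it depends only on the coordinates after the $n$th. The curves of a FIPP are $\Gamma_n:=\Gamma(U_n)$.

\begin{lemma}\label{lem:dual}
Let $U$ be a FIPP.
\begin{itemize}
\item[\rm(i)] A trajectory starts from every point of every $\Gamma_n$.
\item[\rm(ii)] For all $(X,Y)\in\cX\times\cY$ and $a,b\geq0$,
\begin{equation}\label{eq:super}
E[\varphi_{n+1}(aY,bX)]\leq\varphi_n(a,b).
\end{equation}
\item[\rm(iii)] Let $(X,Y)$ be a trajectory from $(x,y)\in\Gamma_0$ with $xy>0$, and let $X^*$ be an optimal wealth process from $x$. Then $E[U_n(X_n)]=U_0(x)$, and $(X^*,Y)$ is also a trajectory.
\end{itemize}
\end{lemma}

From now on, trajectories start in $(0,\infty)^2$. Such a trajectory $Z$, started at $(x,y)$, defines a measure $Q$ with density process $X_nY_n/(xy)$. Let $\tilde Z$ be a second trajectory, possibly of other curves, started at the same time from $(\tilde x,\tilde y)$. Then $\tilde X/X$ and $\tilde Y/Y$ are nonnegative $Q$-supermartingales. Hence $\tilde Z_n/Z_n$ converges $Q$-a.s.\ to a finite limit $(\xi,\eta)$. The Lebesgue decomposition along a filtration gives
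\begin{equation}\label{eq:leb}
d\tilde Q=\frac{xy}{\tilde x\tilde y}\,\xi\eta\,dQ\quad\text{on the event that $\tilde Z_n/Z_n$ converges in }(0,\infty)^2.
\end{equation}

We take limits by means of the theorem of \cite{Komlos}: an $L^1$-bounded sequence has a subsequence all of whose further subsequences converge a.s.\ in Ces\`aro mean to one integrable limit. By diagonalization, it applies to countably many sequences at once.

\begin{lemma}\label{lem:limit}
Let the curves $\Gamma^k$ converge to $\Gamma$, and let $a,b>0$.
\begin{itemize}
\item[\rm(i)] We have $\varphi^k(a,b)\to\varphi(a,b)$, and
$\sup_{\cX\times\cY}E[\varphi(aY,bX)]\leq\liminf_k\sup_{\cX\times\cY}E[\varphi^k(aY,bX)]$.
\item[\rm(ii)] Let $(X^k,Y^k)\in\Gamma^k$ be random points with $E[X^kY^k]=1$, $E[Y^k]\leq1$ and $(X^k)$ bounded in $L^2$. Suppose that for every $\eps>0$ there is $M$ with
\begin{equation}\label{eq:ui}
\limsup_kE[(X^kY^k-\eps Y^k-MX^k)^+]\leq\eps.
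\end{equation}
Then $(X^kY^k)$ is uniformly integrable. Suppose also that the Ces\`aro means of $X^k$, $Y^k$ and $X^kY^k$ converge a.s.\ to $X$, $Y$ and $W$, with $E[XY]\leq1$. Then $W=XY$, $E[XY]=1$ and $(X,Y)\in\Gamma$ a.s. Moreover, the Ces\`aro means of $\varphi^k(aY^k,bX^k)$ have upper limit at most $\varphi(aY,bX)$.
\end{itemize}
\end{lemma}

\subsection{Long-run risk aversion}\label{sec:shape}

The next result is stated for general curves, because in Section~\ref{sec:exist} we need it before we know that they come from a FIPP.

\begin{proposition}\label{prop:shape}
Let the curves $(\Gamma_n)$ satisfy \eqref{eq:super}, and let $Z$ be a trajectory with measure $Q$. For $a,b>0$, the process $\psi_n(a,b):=\varphi_n(a/X_n,b/Y_n)$ is a bounded $Q$-supermartingale. Denote its limit by $\psi(a,b)$. Then, $Q$-a.s.\ on the event
\begin{equation}\label{eq:event}
\{\psi(1,0+)=0\}\cup\{\psi(1,\infty)=\infty\},
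\end{equation}
there are $\Theta\in[0,1)$ and $c\in[1,2]$ such that $\psi(a,b)=c\,a^\Theta b^{1-\Theta}$ and $\Gamma_n/Z_n\to G_\Theta$.
\end{proposition}

\noindent{\bf Proof.}\quad By \eqref{eq:super}, $\varphi_n(aY_n,bX_n)$ is a $P$-supermartingale. Dividing by $X_nY_n$ shows that $\psi_n(a,b)$ is a $Q$-supermartingale. It is the support function of a curve through $(1,1)$, so $a\wedge b\leq\psi_n(a,b)\leq a+b$. By concavity, $\psi_n\to\psi$ locally uniformly, $Q$-a.s. Dominated convergence for conditional expectations gives
\[
E^Q\big[|\psi_{n+1}(a,b)-\psi_n(a,b)|\,\big|\,\cG_n\big]\to0\qquad Q\text{-a.s., for rational }a,b>0.
\]
Fix a path in the event \eqref{eq:event} along which these limits hold. The function $\psi$ is now deterministic.

{\bf Step 1: a limiting one-period problem.} Regard $(X^n,Y^n):=Z_{n+1}/Z_n$ as a function of the next coordinate. It is a dual pair on the curve $\Gamma^n:=\Gamma_{n+1}/Z_n$. We have
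\begin{align}
&\sup_{\cX\times\cY}E[\varphi^n(aY,bX)]\leq\psi_n(a,b),\label{eq:s1}\\
&E\big[\big(X^nY^n\psi(a,b)-\varphi^n(aY^n,bX^n)\big)^+\big]\to0\quad\text{for rational }a,b>0.\label{eq:s2}
\end{align}
Since $E[X^n+Y^n]\leq\beta+1$, the curve $\Gamma^n$ contains a point with $x+y\leq\beta+1$.

We check \eqref{eq:ui}. If $\psi(1,\infty)=\infty$, it follows from \eqref{eq:s2} and the bound $\varphi^n(Y^n,bX^n)\leq(\beta+1)(Y^n+bX^n)$, with $b$ large. If $\psi(1,0+)=0$, choose $b$ with $\psi(1,b)<\eps/\beta$. By \eqref{eq:s1}, $\varphi^n(1/\beta,b)<\eps/\beta$ for large $n$. So $\Gamma^n$ contains a point with $x<\eps$ and $y<\eps/b$, and monotonicity gives $X^nY^n\leq\eps Y^n+(\eps/b)X^n$.

Pass to a subsequence along which $\Gamma^n$ converges to a curve $\Gamma'$ and the integrands in \eqref{eq:s2} tend to zero a.s. Koml\'os' theorem and Lemma~\ref{lem:limit} give a dual pair $(X,Y)$ on $\Gamma'$ with $XY\psi(a,b)\leq\varphi'(aY,bX)$. They also give
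\begin{equation}\label{eq:s3}
E[\varphi'(aY',bX')]\leq\psi(a,b),\qquad(X',Y')\in\cX\times\cY.
\end{equation}
As $E[XY]=1$, it follows that, a.s.,
\begin{equation}\label{eq:s4}
\varphi'(aY,bX)=XY\psi(a,b)\quad\text{for all }a,b>0.
\end{equation}
On $\{XY>0\}$, this says that $\varphi'(a,b)=\psi(aX,bY)$.

{\bf Step 2: $Y>0$ a.s.} If $\psi(1,\infty)=\infty$, then $\varphi'(1,\infty)=\infty$, so $\Gamma'$ has no point with $y=0$. Suppose $\psi(1,0+)=0$. For $b\in(0,1)$, use $X'=X$ and $Y'=(1-b)Y+b/\beta$ in \eqref{eq:s3}. By \eqref{eq:s4},
\[
\psi(1,b)\geq E[\varphi'(Y',bX)]\geq(1-b)\psi(1,b)+b\,E[\varphi'(1/\beta,X);\,Y=0].
\]
The last expectation is thus at most $\psi(1,b)$ for every $b$, so it vanishes. Now $\varphi'$ is a rescaling of $\psi$, so it is positive on $(0,\infty)^2$. In particular $(0,0)\notin\Gamma'$, and $X>0$ on $\{Y=0\}$. Hence $P(Y=0)=0$.

{\bf Step 3: the case $\psi(0+,1)>0$.} On $\{X>0\}$, \eqref{eq:s4} shows that $Y$ equals the constant $y_1:=\varphi'(0,1)/\psi(0+,1)$. So $y_1E[X]=1$. Letting $a\downarrow0$ in \eqref{eq:s3} gives $y_1\beta\leq1$. Thus $X$ maximizes the mean. By \An-(ii) there are distinct $x_1,x_2>0$ with $\psi(ax_1,y_1)=\psi(ax_2,y_1)$ for all $a$. By monotonicity $\psi$ does not depend on $a$, so it has the stated form with $\Theta=0$.

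{\bf Step 4: the case $\psi(0+,1)=0$.} The argument of Step 2, with $X'=(1-a)X+a$ and $Y'=Y$, gives $E[\varphi'(Y,1);\,X=0]\leq\psi(a,1)$ for all $a\in(0,1)$. So $X>0$ a.s. By \eqref{eq:s4}, $(\log X,\log Y)$ lies a.s.\ in one coset of the closed group
\[
H:=\{(s,t)\in\R^2;\ \psi(e^sa,e^tb)=\psi(a,b)\text{ for all }a,b>0\}.
\]
By homogeneity, $H$ does not meet $(0,\infty)^2$, so it lies in a line. A nonzero element $(s,0)$ would make $\psi$ independent of $a$, contrary to the present case. A nonzero element $(0,t)$ would contradict \eqref{eq:event}. Hence $H\subset\{\Theta s+(1-\Theta)t=0\}$ for some $\Theta\in(0,1)$.

It follows that $Y$ is a constant multiple of $X^{-\gamma}$, where $\gamma=\Theta/(1-\Theta)$. Since $(X,Y)$ is a dual pair, concavity gives $X=X_\gamma$. By \An-(i), $H$ is not discrete, so it is the whole line. Therefore $\psi=c\,a^\Theta b^{1-\Theta}$. In both cases $c=\psi(1,1)\in[1,2]$.

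{\bf Step 5: convergence of the curves.} Let $G$ be a limit point of $\Gamma_n/Z_n$. It contains $(1,1)$ and has support function $\psi$. For $a,b>0$, a minimizer of $ax+by$ on $G$ is a supergradient of $\psi$, so it equals $\nabla\psi(a,b)$. If $\Theta>0$, these gradients fill a level set of $z^\Theta$, and hence $G=G_\Theta$. If $\Theta=0$, then $(0,c)\in G$ and $y\geq c$ on $G$, and hence $G=G_0$. \hfill$\Box$

\medskip
We regard $\Theta$ as defined path by path, wherever $\Gamma_n/Z_n$ converges to some $G_\theta$.

For the curves of a FIPP, $E^Q[\psi(1,b)]\leq\psi_0(1,b)\to0$ as $b\downarrow0$, because $\Gamma_0$ contains points with $x$ arbitrarily small. So \eqref{eq:event} has probability one. Let $\nu_n$ be the conditional law of $\Theta$ given $\cG_n$ under $Q$. The supermartingale property gives the key inequality
\begin{equation}\label{eq:key}
\varphi_n(a/X_n,b/Y_n)\geq\int a^\theta b^{1-\theta}\nu_n(d\theta),\qquad a,b>0.
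\end{equation}
Letting $a\downarrow0$ gives $U_n'(\infty)\geq Y_n\nu_n(\{0\})$. Hence
\begin{equation}\label{eq:zero}
Y_n/U_n'(\infty)\to1\qquad Q\text{-a.s.\ on }\{\Theta=0\}.
\end{equation}

\begin{lemma}\label{lem:same}
Let $Z$ and $Z'$ be trajectories of the same FIPP, started at the same time. Then, $Q$-a.s.\ on $\{\Theta>0\}$, the ratio $Z_n'/Z_n$ converges to a point of $G_\Theta$ and $\Theta'=\Theta$. On this event, $Q\ll Q'$.
\end{lemma}

\noindent{\bf Proof.}\quad The ratio converges and lies on $\Gamma_n/Z_n$, so its limit lies on $G_\Theta\subset(0,\infty)^2$. The curve $G_\Theta$ is unchanged under division by any of its points, so $\Theta'=\Theta$. The last claim follows from \eqref{eq:leb}. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:general}-(i).}\quad Since $U$ is nonconstant, there is $(x,y)\in\Gamma_0$ with $xy>0$. Take a trajectory from any such point. By \eqref{eq:key}, $\varphi_0(1,\infty)=\infty$. So $\Gamma_0$ has no point with $y=0$, and $U_0$ is strictly increasing. For $\lambda>1$, Lemma~\ref{lem:dual}-(iii) gives
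\[
U_0(\lambda x)-U_0(x)\geq E[U_n(\lambda X_n)-U_n(X_n)]\geq xy\,E^Q\Big[\int_1^\lambda\frac{U_n'(sX_n)}{Y_n}ds\Big].
\]
The right side converges to $xy\int g_\gamma(\lambda)\nu_0(d\gamma)$. Divide by $\lambda-1$ and let $\lambda\downarrow1$. This shows that the right derivative of $U_0$ at $x$ is at least $y$. As $y\in\partial U_0(x)$ was arbitrary, $U_0$ is differentiable, and hence $C^1$. The same argument applies to each shifted FIPP $(U_{t+s})_s$.

Now let $U$ be normalized and let $(X,Y)$ be any trajectory from $(1,1)$. By Lemma~\ref{lem:dual}-(iii), $(X^*,Y)$ is a trajectory, and $Y_n=U_n'(X_n^*)$ on $\{X_n^*>0\}$. Proposition~\ref{prop:shape} gives \eqref{eq:limit}. In Lemma~\ref{lem:same}, these two trajectories have $\eta=1$, and therefore $\xi=1$ on $\{\Theta>0\}$. By \eqref{eq:leb} and symmetry, their laws of $\Theta$ agree on $(0,1)$, and so they are equal. Thus all trajectories from $(1,1)$, and all optimal wealth processes, give the same law $m^U$. \hfill$\Box$

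\section{Uniqueness of the FIPP with a Given Measure}\label{sec:unique}

In Section~\ref{sec:support} we turn the local convergence of Proposition~\ref{prop:shape} into a bound on the whole curve. In Section~\ref{sec:compare} we use this bound to compare two FIPPs.

\subsection{Supporting power curves}\label{sec:support}

For a FIPP, define the deterministic functions
\[
L_n(\theta):=\inf_{z\in\Gamma_n}z^\theta,\qquad\theta\in(0,1).
\]

\begin{lemma}\label{lem:tight}
Let $Z$ be a trajectory of a FIPP and let $I=[\eps,1-\eps]$ with $\eps\in(0,1/2)$. On $\{\Theta\in I\}$, put $q_n:=\nu_n([\eps,\Theta])\wedge\nu_n([\Theta,1-\eps])$. Then
\[
q_nZ_n^\Theta\leq2L_n(\Theta)\quad Q\text{-a.s.},\qquad Q(\Theta\in I,\ q_n\leq\delta)\leq2\delta\quad\text{for all }\delta>0.
\]
In particular, $Z_n^\Theta/L_n(\Theta)$ is bounded in $Q$-probability on $\{\Theta>0\}$.
\end{lemma}

\noindent{\bf Proof.}\quad Let $z=(x,y)\in(0,\infty)^2$ dominate a point of $\Gamma_n$ in both coordinates. With $a=X_n/x$ and $b=Y_n/y$, \eqref{eq:key} gives
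\begin{equation}\label{eq:two}
\int(Z_n/z)^\theta\nu_n(d\theta)\leq2.
\end{equation}
The integrand is monotone in $\theta$, so on one side of $\Theta$ it is at least $(Z_n/z)^\Theta$. Hence $q_nZ_n^\Theta\leq2z^\Theta$, and we take the infimum over $z$. Given $\cG_n$, the variable $\Theta$ has law $\nu_n$. So each of the two masses defining $q_n$ is at most $\delta$ with probability at most $\delta$. \hfill$\Box$

\subsection{Comparison of two FIPPs}\label{sec:compare}

Let $U$ and $\tilde U$ be normalized FIPPs with the same risk-aversion measure $m$. Take trajectories $Z$ and $\tilde Z$ from $(1,1)$, and let $(\xi,\eta)$ be the $Q$-a.s.\ limit of $\tilde Z_n/Z_n$.

\begin{proposition}\label{prop:compare}
$Q$-a.s., we have $\tilde Y_n=Y_n$ for all $n$, and $\tilde\Gamma_n/Z_n\to G_\Theta$ on $\{\Theta>0\}$.
\end{proposition}

\noindent{\bf Proof.}\quad{\bf Step 1: equivalence of the measures.} Under $\tilde Q$, on $\{\tilde\Theta>0\}$,
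\[
\frac{L_n(\tilde\Theta)}{\tilde L_n(\tilde\Theta)}\leq(Z_n/\tilde Z_n)^{\tilde\Theta}\,\frac{\tilde Z_n^{\tilde\Theta}}{\tilde L_n(\tilde\Theta)}.
\]
The first factor converges, and the second is bounded in probability by Lemma~\ref{lem:tight}. The left side is a deterministic function of $\tilde\Theta$, whose law under $\tilde Q$ is that of $\Theta$ under $Q$. So $L_n(\Theta)/\tilde L_n(\Theta)$ is bounded in $Q$-probability on $\{\Theta>0\}$. By Lemma~\ref{lem:tight} again,
\begin{equation}\label{eq:cross}
Z_n^\Theta/\tilde L_n(\Theta)\ \text{ is bounded in $Q$-probability on }\{\Theta>0\}.
\end{equation}
Since $\tilde L_n(\Theta)\leq\tilde Z_n^\Theta$, the variable $\kappa:=\xi^\Theta\eta^{1-\Theta}$ is positive on $\{\Theta>0\}$. By \eqref{eq:leb}, $Q\ll\tilde Q$ there, so $\tilde\Theta$ is defined $Q$-a.s.\ there.

If $\tilde\Theta\neq\Theta$, then the infimum of $z^\Theta$ over $G_{\tilde\Theta}$ is zero, so $\tilde L_n(\Theta)/\tilde Z_n^\Theta\to0$. By \eqref{eq:cross}, this has probability zero. Using also the symmetric statements, we obtain
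\begin{equation}\label{eq:equiv}
\mathbf{1}_{\tilde\Theta>0}\,d\tilde Q=\mathbf{1}_{\Theta>0}\,\xi\eta\,dQ,
\end{equation}
and, $Q$-a.s.\ on $\{\Theta>0\}$, both $\tilde\Theta=\Theta$ and $\tilde\Gamma_n/Z_n\to\{z;\ z^\Theta=\kappa\}$.

{\bf Step 2: on $\{\Theta>0\}$, $\kappa$ is a function of $\Theta$.} For $c>0$, let $B$ be the set of paths on which $\Theta>0$ and $\tilde\Gamma_k/Z_k$ converges to a level set of $z^\Theta$ with level greater than $c$. Up to a $Q$-null set, $B=\{\Theta>0,\ \kappa>c\}$. Draw $\theta_0$ from $m$, and then draw two paths $\omega,\omega'$ independently from $Q(\,\cdot\,|\,\Theta=\theta_0)$. If the claim fails, we can choose $c$ and $I=[\eps,1-\eps]$ so that the event
\[
\{\theta_0\in I,\ \omega\in B,\ \omega'\notin B\}
\]
has positive probability. Call this probability $8\delta$, and put $\delta':=(\delta^2/8)^{2/\eps}$.

Let $h$ and $h'$ be the first $n$ coordinates of $\omega$ and $\omega'$. Write $hw$ for the history $h$ followed by the future $w$, and $Q^h$ for the conditional law of $w$ given $h$. We abbreviate $Q^h(hw\in B)$ to $Q^h(B)$. Almost surely, $Z(h\,\cdot)$ and $Z(h'\,\cdot)$ are trajectories started at time $n$, with measures $Q^h$ and $Q^{h'}$. By Lemma~\ref{lem:tight} and martingale convergence, for large $n$ there is positive probability that $\theta_0\in I$ and
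\begin{equation}\label{eq:good}
q_n(\omega)>\delta,\qquad q_n(\omega')>\delta,\qquad Q^h(B^c)<\delta/4,\qquad Q^{h'}(B)<\delta'\delta/4.
\end{equation}
Fix such a pair, and put $z:=Z_n(h)$ and $z':=Z_n(h')$.

We now run both histories with the same future. Under $Q^h$, let
\[
(\xi',\eta'):=\lim_{k\to\infty}\frac{Z_k(h'w)/z'}{Z_k(hw)/z}.
\]
Both coordinates have mean at most one. So both are at most $4/\delta$, outside an event of $Q^h$-probability at most $\delta/2$. On $\{\Theta>0\}$, Lemma~\ref{lem:same} shows that $Z_k(h'w)/Z_k(hw)$ converges to a point of $G_\Theta$. This has two consequences:
\begin{equation}\label{eq:splice}
(\xi')^\Theta(\eta')^{1-\Theta}=(z/z')^\Theta,\qquad\text{and}\qquad hw\in B\ \Longrightarrow\ h'w\in B.
\end{equation}

By Lemma~\ref{lem:tight} applied to $\omega'$, we have $(z/z')^{\theta_0}\geq L_n(\theta_0)/(z')^{\theta_0}\geq\delta/2$. By monotonicity, $(z/z')^\theta\geq\delta/2$ on one of the intervals $[\eps,\theta_0]$ and $[\theta_0,1-\eps]$. Since $q_n(\omega)>\delta$, the variable $\Theta$ falls in that interval with $Q^h$-probability greater than $\delta$. If in addition $\xi',\eta'\leq4/\delta$, then \eqref{eq:splice} gives $\xi',\eta'\geq(\delta^2/8)^{1/\eps}$. Hence
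\[
Q^h(\xi'\eta'\geq\delta',\ hw\in B)\geq\delta-\delta/2-\delta/4=\delta/4.
\]
By \eqref{eq:leb} and \eqref{eq:splice}, $Q^{h'}(B)\geq\delta'\delta/4$. This contradicts \eqref{eq:good}.

{\bf Step 3: $\xi=\eta=1$.} Work on $\{\Theta>0\}$. By \eqref{eq:equiv} and the equality of the two laws, $E^Q[\xi\eta\,|\,\Theta]=1$. By Step 2, given $\Theta$, the variable $\eta$ is a strictly decreasing function of $\xi$. Chebyshev's association inequality therefore gives $E^Q[\xi\,|\,\Theta]\,E^Q[\eta\,|\,\Theta]\geq1$, with equality only if $\xi$ is conditionally constant. Hence
\begin{equation}\label{eq:cheb}
E^Q[\xi+\eta\,|\,\Theta]\geq2,\qquad\text{with equality only if }\xi=\eta=1.
\end{equation}

Let $\tilde\eta$ be the $\tilde Q$-a.s.\ limit of $Y_n/\tilde Y_n$. By \eqref{eq:equiv}, $E^{\tilde Q}[\tilde\eta;\,\tilde\Theta>0]=E^Q[\xi;\,\Theta>0]$. If $m(\{0\})>0$, both slopes at infinity are positive by \eqref{eq:key}, and we put $\kappa_0:=\tilde U_0'(\infty)/U_0'(\infty)$. Otherwise put $\kappa_0:=1$. By \eqref{eq:zero} and Lemma~\ref{lem:basic}-(iii), $\eta\geq\kappa_0$ on $\{\Theta=0\}$ and $\tilde\eta\geq1/\kappa_0$ on $\{\tilde\Theta=0\}$. The supermartingale property now gives
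\[
2\geq E^Q[\eta]+E^{\tilde Q}[\tilde\eta]\geq E^Q[\xi+\eta;\,\Theta>0]+(\kappa_0+\kappa_0^{-1})\,m(\{0\})\geq2.
\]
Equality holds throughout. So $\eta=1$ $Q$-a.s., and $\xi=\kappa=1$ on $\{\Theta>0\}$. Finally, the nonnegative supermartingale $\tilde Y/Y$ starts and ends at one, so it is constant. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:general}-(ii).}\quad Suppose also that $U_0'(\infty)=\tilde U_0'(\infty)$. Then $U_k'(\infty)=\tilde U_k'(\infty)$ for all $k$. Fix $n$ and points $(x,y)\in\Gamma_n$ and $(\tilde x,\tilde y)\in\tilde\Gamma_n$ in $(0,\infty)^2$. Let $Z'$ and $\tilde Z'$ be trajectories of $U$ and $\tilde U$ from these points, and let $(\xi',\eta')$ be the $Q'$-a.s.\ limit of $\tilde Z'/Z'$.

We claim that $\xi'\vee\eta'\geq1$, $Q'$-a.s. On $\{\Theta'=0\}$, we have $\eta'\geq1$ by \eqref{eq:zero}. For $\{\Theta'>0\}$, choose a history $h$ of length $n$ such that $Z(h\,\cdot)$ is a trajectory and Proposition~\ref{prop:compare} holds $Q^h$-a.s. By Lemma~\ref{lem:same}, on this event $Q'\ll Q^h$, the ratio $Z_k(h\,\cdot)/Z_k'$ converges to a point of $G_{\Theta'}$, and $\Theta(h\,\cdot)=\Theta'$. Hence $\tilde\Gamma_k/Z_k'\to G_{\Theta'}$. So $(\xi',\eta')\in G_{\Theta'}$, and the claim follows.

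The symmetric claim holds under $\tilde Q'$. By \eqref{eq:leb}, it rules out $\xi'\wedge\eta'>1$. Therefore $\xi'+\eta'\geq1+\xi'\eta'$, $Q'$-a.s. Consequently, the ratio
\[
\frac{X_k'\tilde Y_k'+\tilde X_k'Y_k'}{X_k'Y_k'+\tilde X_k'\tilde Y_k'}
\]
has limit at least one under $Q'$ and, by symmetry, under $\tilde Q'$. It is a nonnegative supermartingale under the mixture of these measures whose density is proportional to the denominator. So its initial value is at least one, which means $(x-\tilde x)(y-\tilde y)\leq0$.

Letting $\tilde x\to x$ from either side gives $U_n'(x)=\tilde U_n'(x)$. Thus $U_n-\tilde U_n$ is a constant. It does not depend on $n$, because $S$ commutes with adding constants, and it vanishes at $n=0$. \hfill$\Box$

\section{Construction of the FIPP with a Given Measure}\label{sec:exist}

Section~\ref{sec:nash} builds finite-horizon solutions that carry a prescribed measure. Section~\ref{sec:long} shows that this measure is preserved as the horizon tends to infinity.

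\subsection{A bargaining problem}\label{sec:nash}

Let $m=\sum_iw_i\delta_{\gamma_i}$ be a finitely supported probability measure on $(0,\infty)\setminus\{1\}$, and let $T$ be a positive integer. Investors with risk aversions $\gamma_i$ must choose one common portfolio. They maximize the weighted sum of the logarithms of their certainty equivalents:
\begin{equation}\label{eq:nash}
\max_{X\in\cX_T}\ \sum_i\frac{w_i}{1-\gamma_i}\log E[X^{1-\gamma_i}].
\end{equation}
This is the weighted bargaining objective of \cite{Nash} and \cite{EG}. It is used for populations of power investors in \cite{BS}. For a maximizer $\hat X$, set
\begin{equation}\label{eq:UmT}
k_i:=\frac{w_i}{E[\hat X^{1-\gamma_i}]},\qquad V:=\sum_ik_i\big(g_{\gamma_i}-E[g_{\gamma_i}(\hat X)]\big),\qquad U_t^{m,T}:=S_{T-t}V.
\end{equation}

\begin{definition}[Weighted solution]\label{def:weighted}
A weighted solution with horizon $T\leq\infty$ and weight $m$ consists of a normalized sequence with $U_n=SU_{n+1}$ for $n<T$, a trajectory from $(1,1)$, and a martingale $N_n$ with values in the finite measures on $[0,1)$, such that $N_0=m$, $N_n([0,1))=X_nY_n$ and
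\begin{equation}\label{eq:weighted}
\varphi_n(aY_n,bX_n)\geq\int a^\theta b^{1-\theta}N_n(d\theta),\qquad a,b>0.
\end{equation}
\end{definition}

By \eqref{eq:key}, a normalized FIPP $U$ is a weighted solution with weight $m^U$ and $N_n=X_nY_n\nu_n$.

\begin{lemma}\label{lem:nash}
Problem \eqref{eq:nash} has a maximizer. The family $U^{m,T}$ is a weighted solution with horizon $T$ and weight $m$, and $U_0^{m,T}$ satisfies \eqref{eq:bounds}.
\end{lemma}

\subsection{The long-horizon limit}\label{sec:long}

\begin{proposition}\label{prop:limit}
Let $U^k$ be weighted solutions with horizons $T_k\to\infty$. Suppose their weights $m_k$ converge weakly to a probability measure $m$ on $[0,1)$.
\begin{itemize}
\item[\rm(i)] If $\inf_kU_0^k(x)>-\infty$ for every $x>0$, then a subsequence of $(U^k)$ converges pointwise to a normalized FIPP with risk-aversion measure $m$.
\item[\rm(ii)] Under \Aj, the hypothesis of {\rm(i)} always holds.
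\end{itemize}
\end{proposition}

\noindent{\bf Proof.}\quad By Lemma~\ref{lem:basic}-(iii),
\begin{equation}\label{eq:apriori}
U_0^k(x/\beta^n)\leq U_n^k(x)\leq U_0^k(x)\leq x-1.
\end{equation}

{\bf Step 1: a limiting trajectory.} Each $\Gamma_n^k$ contains a point with $x+y\leq\beta^n+1$. Along a subsequence, $\Gamma_n^k\to\Gamma_n$ for all $n$. By Lemma~\ref{lem:limit}-(i), the limits satisfy \eqref{eq:super} for $a,b>0$, and then for $a,b\geq0$ by monotonicity. For $b\geq1$ and $s\in(0,1)$, \eqref{eq:weighted} gives
\[
X_n^kY_n^k\leq N_n^k((1-s,1))+b^{-s}(\beta^n+1)(Y_n^k+bX_n^k).
\]
The first term has mean $m_k((1-s,1))$, which is uniformly small for small $s$. Taking $b$ large then proves \eqref{eq:ui}.

Put $D_n^k(a):=\int a^\theta N_n^k(d\theta)\leq(1\vee a)X_n^kY_n^k$. Apply Koml\'os' theorem to $X_n^k$, $Y_n^k$ and $D_n^k(a)$, for all $n$ and all rational $a>0$. By Lemma~\ref{lem:limit}, we obtain a trajectory $(X,Y)$ of $(\Gamma_n)$ from $(1,1)$, and martingales $D_n(a)$ with
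\[
D_0(a)=\int a^\theta m(d\theta),\qquad D_n(1)=X_nY_n,\qquad D_n(a)\leq\varphi_n(aY_n,X_n).
\]
Unless $D_n$ vanishes, $\log D_n(a)$ is a convex, nondecreasing and $1$-Lipschitz function of $\log a$, since these properties survive averages and limits. In particular, $D_n$ extends to all $a>0$.

{\bf Step 2: the law of $\Theta$.} Under $Q$, the ratio $\chi_n(a):=D_n(a)/D_n(1)$ is a bounded martingale, with limit $\chi_\infty(a)$. Write $\psi_\infty:=\psi$. For every $n\leq\infty$ we have $\chi_n(a)\leq\psi_n(a,1)$ and
\[
E^Q[\chi_n(a)/a]=\int a^{\theta-1}m(d\theta)\to0\qquad\text{as }a\to\infty.
\]
So, a.s., $\chi_n(a)<a$ for some $a>1$. Since $\chi_n(1)=1$, convexity gives $\chi_n(a)/a\to\infty$ as $a\downarrow0$. Hence $\psi_n(1,\infty)=\infty$ for all $n\leq\infty$.

For finite $n$, this shows that $\Gamma_n$ has no point with $y=0$. For $n=\infty$, it allows us to apply Proposition~\ref{prop:shape}, which gives $\chi_\infty(a)\leq2a^\Theta$. The function $s\mapsto\log\chi_\infty(e^s)-\Theta s$ is then convex and bounded above, so it is constant. Thus $\chi_\infty(a)=a^\Theta$ and $E^Q[a^\Theta]=\int a^\theta m(d\theta)$. Hence $\Theta$ has law $m$.

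{\bf Step 3: proof of (i).} By \eqref{eq:apriori}, along a further subsequence each $U_n^k$ converges to some $U_n\in\cU$, and $\Gamma(U_n)=\Gamma_n$. By Lemma~\ref{lem:basic}-(ii), $U$ is a normalized FIPP. By Step 2, $m^U=m$.

{\bf Step 4: proof of (ii).} Suppose that $U_0^k(\delta)\to-\infty$ along a subsequence, for some $\delta>0$. Carry out Steps 1 and 2 along it. By \eqref{eq:apriori}, $U_n^k(\delta)\to-\infty$ while $U_n^k(\beta^n)\geq0$. So $\Gamma_n\subset\{x\geq\delta\}$. Then $X_nY_n>0$ a.s., and $Q$ is equivalent to $P$ on each $\cG_n$. Since $\Gamma_n/Z_n\to G_\Theta$, and $G_\Theta$ contains points with $x$ arbitrarily small, we also have $X_n\to\infty$, $Q$-a.s.

Let $\delta^*\in[\delta,1]$ be the largest constant such that $X_n\geq\delta^*$ a.s.\ for all $n$. Put $\bar x:=(1+\rho)\delta^*$, with $\rho$ from Lemma~\ref{lem:jump}. On $\{X_n<\bar x\}$, apply part (ii) of that lemma to $X_{n+1}/X_n$, with $\ell=\bar x/X_n$. Since $Y_{n+1}/Y_n\in\cY$, we obtain
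\[
E^Q\Big[2-\frac{X_n}{X_{n+1}\wedge\bar x}\,\Big|\,\cG_n\Big]\leq1\qquad\text{on }\{X_n<\bar x\}.
\]
Hence $1/(X_n\wedge\bar x)$ is a bounded $Q$-submartingale. It converges to its smallest possible value $1/\bar x$, so it is constant. Thus $X_n\geq\bar x>\delta^*$ for all $n$, a contradiction. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:general}-(iii).}\quad Condition $m$ on $[0,k]$, and move each $\gamma$ upward by at most $1/k$ to a finite grid that avoids $0$ and $1$. Call the result $m_k$. The exponential moments give $\int g_\gamma(x)m_k(d\gamma)\to\int g_\gamma(x)m(d\gamma)>-\infty$. The function $g_\gamma^*(y)$ is nonincreasing in $\gamma$ and bounded below by $-y$, so $\limsup_k\int g_\gamma^*(y)m_k(d\gamma)\leq\int g_\gamma^*(y)m(d\gamma)$. Now apply Lemma~\ref{lem:nash} and Proposition~\ref{prop:limit}-(i) to $U^{m_k,k}$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:jump}.}\quad Every $m$ is a weak limit of finitely supported measures $m_k$ on $(0,\infty)\setminus\{1\}$. So Lemma~\ref{lem:nash} and Proposition~\ref{prop:limit} show that the map is onto.

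For injectivity, let $U$ and $\tilde U$ be as in Section~\ref{sec:compare}. If $X_1$ were the constant $1$, then $Y_1=U_1'(1)$ would equal $1$, which contradicts $\beta>1$. So $X_1$ is unbounded, by Lemma~\ref{lem:jump}-(i). By Proposition~\ref{prop:compare},
\[
U_1'(X_1)=Y_1=\tilde Y_1\geq\tilde U_1'(\infty)\qquad\text{a.s.\ on }\{X_1>0\}.
\]
Hence $U_1'(\infty)\geq\tilde U_1'(\infty)$, and equality follows by symmetry. Lemma~\ref{lem:basic}-(iii) and Theorem~\ref{thm:general}-(ii) give $U=\tilde U$.

Proposition~\ref{prop:limit} now has a unique limit point. Therefore, for any $m_k\to m$ as above and any $T_k\to\infty$,
\begin{equation}\label{eq:formula}
U_t^m(x)=\lim_{k\to\infty}U_t^{m_k,T_k}(x).
\end{equation}
The same argument gives $U^{m_k}\to U^m$ for arbitrary $m_k\to m$.

Conversely, let $U^{m_k}\to U$. By \eqref{eq:key}, $\limsup_k\int b^{1-\theta}m_k(d\theta)\leq\varphi_0(1,b)$, which tends to zero with $b$. For fixed $b$, the integrand exceeds $1/2$ when $\theta$ is near $1$. So $(m_k)$ is tight on $[0,1)$. By Proposition~\ref{prop:limit}, its only limit point is $m^U$. \hfill$\Box$

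\medskip
\noindent{\bf Proof of Corollary~\ref{cor:compact}.}\quad Inequality \eqref{eq:two} with $n=0$ gives
\[
\int\big(x^\gamma U_0'(x)\big)^{-1/(1+\gamma)}m^U(d\gamma)\leq2,\qquad x>0.
\]
Under \eqref{eq:poly}, let $x\to\infty$ and $x\downarrow0$. Fatou's lemma shows that $m^U([p,q])=1$. Also $U_0'(\infty)=0$, so Theorem~\ref{thm:general}-(ii) gives injectivity. The case $p=q=\gamma$ is the last assertion.

Conversely, let $m$ be carried by $[p,q]$, where we may take $0<p<1<q$. The FIPP of Theorem~\ref{thm:general}-(iii) satisfies $g_q\leq U_0\leq g_p$. By concavity, $U_0'(x)\leq2\{g_p(x)-g_q(x/2)\}/x$, which gives \eqref{eq:poly}. \hfill$\Box$

\section*{Appendix: Proofs of Auxiliary Results}

\noindent{\bf Proof of Lemma~\ref{lem:basic}.}\quad(i) Describe a strategy by the amounts $\vartheta=\pi X_-$, so that $X=1+\vartheta\cdot R$. The constraint says that $(\vartheta,X_-)$ lies in the closed convex cone $\{(x\pi,x);\ x\geq0,\ \pi\in K\}$. By \Af, the map $\vartheta\mapsto X$ is affine and continuous in the $L^2$ norms on $[0,t]$. By \Ac\ and Gronwall's lemma, the admissible $\vartheta$ are bounded in $L^2$. They therefore form a convex weakly compact set, and so does its image $\cX_t$.

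(ii) Since $V$ has an affine majorant, $X\mapsto E[V(xX)]$ is upper semicontinuous by Fatou's lemma. It is also concave, so it attains its supremum. We have $S_tV\in\cU$ because $\cX_t$ is convex and contains $1$.

Conditioning at time $s$ gives $S_{s+t}V\leq S_sS_tV$. For the converse, round the wealth at time $s$ down to a power of $1+\eps$, and continue with a strategy that is optimal for the rounded value. This gives $S_{s+t}V(x)\geq S_sS_tV(x/(1+\eps))$, and we let $\eps\downarrow0$.

Let $V^k\to V$ and $\eps>0$. By concavity, $V^k(x)\leq V(x+\eps)+\eps(1+x)$ for all $x\geq0$ once $k$ is large. Since $xX+\eps\in(x+\eps)\cX_t$, this gives $\limsup_kS_tV^k\leq S_tV$. Fatou's lemma gives $\liminf_kS_tV^k(x+\eps)\geq E[V(xX+\eps)]\geq E[V(xX)]$ for every $X\in\cX_t$. Together, these prove continuity.

(iii) The two inequalities follow from $1\in\cX$ and Jensen's inequality. For the slope, use also $SV(x+1)\geq\sup_XE[V(xX+1)]\geq V(1)+\beta xV'(\infty)$.

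(iv) The admissible amounts on the infinite horizon are compact in the product of the weak topologies of the unit periods. Those with $E[U_n(X_n)]=U_0(x)$ form a decreasing sequence of nonempty closed convex subsets. Any element of the intersection makes the supermartingale $U_t(X_t)$ a martingale. \hfill$\Box$

\medskip
\noindent{\bf Proof of Lemma~\ref{lem:jump}.}\quad(i) In discrete time this is immediate. In continuous time, drifts are bounded, so $E[X_1\,|\,\mathcal{F}_t]\geq cX_t$ for a constant $c>0$. If $X_1$ is bounded, then the whole process is bounded by some $M$. By compensation, $X_{t-}\pi_t^\top u\leq M$ for $F$-a.e.\ $u$, $dt\otimes P$-a.e. By \Aj, $X_-\pi=0$ a.e., so $X_1=1$.

(ii) Let $\mathcal{T}$ be the cone generated by $C$. As $C$ is polyhedral, $\mathcal{T}$ is closed and agrees with $C$ near the origin. By \Aj, the compact sets $K_\eps:=\{\pi\in K;\ \pi^\top u\geq-\eps\ F\text{-a.e.}\}$ decrease to $\{0\}$. Choose $\rho\leq1/8$ such that $4K_{2\rho}\subset K$. In discrete time, the portfolio of $X$ lies in $K_\rho$, and $X'=2X-1$ has the required property.

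In continuous time, we first show that $X_t\geq1-\rho$ for all $t\leq1$. This follows from the existence of an equivalent supermartingale measure (cf.\ \cite{Kar}), which we now verify. Let $\mathcal{T}^\circ$ be the polar cone. Let $\mathcal{D}$ be the cone of vectors $\int uf(u)F(du)$, where $f\geq0$ is bounded with compact support away from zero. If a linear form $\pi$ is nonnegative on $\mathcal{D}-\mathcal{T}^\circ$, then $\pi\in\mathcal{T}$ and $\pi^\top u\geq0$ $F$-a.e. A small multiple of $\pi$ then lies in $K$, so $\pi=0$ by \Aj. Hence the convex cone $\mathcal{D}-\mathcal{T}^\circ$ is all of $\R^d$, and some $f$ satisfies $E[R_1]+\int uf\,dF\in\mathcal{T}^\circ$. Multiplying the jump intensity by $1+f$ gives the required measure.

Let $\tau:=\inf\{t;\ X_t>\ell\}\wedge1$. Up to $\tau$ we have $1+\pi^\top\Delta R\geq(1-\rho)/(1+\rho)\geq1-2\rho$. By compensation, $\pi\in K_{2\rho}$ a.e.\ on $[0,\tau]$. On this interval, $2X-1$ is the wealth of the strategy $2X_-\pi/(2X_--1)$. That strategy is admissible, because the factor multiplying $\pi$ lies in $[1,4]$. After $\tau$, follow $\pi$. The terminal wealth is $X_1(2-1/X_\tau)$, and $X_\tau\geq X_1\wedge\ell$. \hfill$\Box$

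\medskip
\noindent{\bf Proof of Lemma~\ref{lem:limit}.}\quad(i) The parametrizations converge locally uniformly, and $ax^k(r)+by^k(r)\geq(a\wedge b)|r|$. So $\varphi^k(a,b)\to\varphi(a,b)$. For the second claim, apply Fatou's lemma to the strictly positive pair $((1-\eps)X+\eps,\,(1-\eps)Y+\eps/\beta)$. The lower limit is then at least $(1-\eps)E[\varphi(aY,bX)]$, and we let $\eps\downarrow0$.

(ii) Uniform integrability follows from \eqref{eq:ui} and that of $(X^k)$. Hence $E[W]=1$. For every $r$ we have $(X^k-x^k(r))(Y^k-y^k(r))\leq0$. Taking Ces\`aro means gives
\[
W\leq x(r)Y+y(r)X-x(r)y(r),\qquad r\in\R.
\]
At $r=X-Y$, the right side equals $XY-(X-x(r))^2$. Since $E[W]=1\geq E[XY]$, we get $W=XY$ and $(X,Y)=(x(r),y(r))\in\Gamma$. Finally, $\varphi^k(aY^k,bX^k)\leq aY^kx^k(r)+bX^ky^k(r)$. Take Ces\`aro means, and then the infimum over $r$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Lemma~\ref{lem:dual}.}\quad We first prove a one-period statement. For $V\in\cU$ and $(x,y)\in\Gamma(SV)$, there is $(X,Y)\in\cX\times\cY$ with
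\begin{equation}\label{eq:one}
(xX,yY)\in\Gamma(V)\ \text{ a.s.},\qquad xy\,E[XY]=xy.\tag{A.1}
\end{equation}
If $x=0$, take $Y=1/\beta$; this works because $(SV)'(0+)\geq\beta V'(0+)$ by Fatou's lemma. If $x>0=y$, then $SV(x)=\sup V$, and any optimal $X$ works.

Let $xy>0$. Suppose first that $V$ is $C^1$ on $[0,\infty)$, so that $V'$ is bounded. Let $X$ be optimal. Then $E[V(xX+\eps X')]\leq E[V(xX)]+\eps y$ for all $X'\in\cX$ and $\eps>0$. This also holds for small $\eps<0$ if $X'=X$. Differentiating shows that $Y=V'(xX)/y$ satisfies \eqref{eq:one}.

For general $V$, put $V^k(x):=k\int_{1/k}^{2/k}V(x+s)ds$. These functions are $C^1$ on $[0,\infty)$ and converge to $V$, so $SV^k\to SV$. Choose points $z^k\in\Gamma(SV^k)$ that converge to $z=(x,y)$, and take the corresponding dual pairs on $\Gamma(V^k)/z^k$. The limit curve $\Gamma(V)/z$ contains points with arbitrarily small first coordinate, so \eqref{eq:ui} holds by monotonicity. Koml\'os' theorem and Lemma~\ref{lem:limit} give \eqref{eq:one}.

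(i) The triples $(z,X,Y)$ satisfying \eqref{eq:one} with $V=U_{n+1}$ form a Borel subset of the Polish space $\Gamma_n\times L^2\times L^1$. By the measurable selection theorem, $(X,Y)$ can be chosen as a universally measurable function of $z$. Applying this choice in successive periods gives a trajectory.

(ii) Let $(x,y)\in\Gamma_n$, and let $(X',Y')$ satisfy \eqref{eq:one}. Then $\varphi_{n+1}(aY,bX)\leq axYX'+byXY'$, and the right side has mean at most $ax+by$. Take the infimum over $(x,y)$.

(iii) We have
\[
U_0(x)=E[U_n(X_n^*)]\leq E[U_n(X_n)+Y_n(X_n^*-X_n)]\leq E[U_n(X_n)]\leq U_0(x).
\]
So equality holds throughout. It follows that $Y_n\in\partial U_n(X_n^*)$ a.s.\ and $E[X_n^*Y_n]=xy$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Lemma~\ref{lem:nash}.}\quad Each certainty equivalent $E[X^{1-\gamma}]^{1/(1-\gamma)}$ is concave, homogeneous of degree one and upper semicontinuous. By Lemma~\ref{lem:basic}-(i), a maximizer $\hat X$ exists. Comparison with $X=1$ shows that all its certainty equivalents are positive, so the $k_i$ are finite and positive.

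For $X'\in\cX_T$, the objective at $\hat X+\eps X'$ exceeds its value at $\hat X$ by at most $\log(1+\eps)$. Monotone convergence gives $E[V'(\hat X)X']\leq1$. In particular $\hat X>0$, and $E[V'(\hat X)\hat X]=\sum_iw_i=1$. So $\hat X$ is optimal for $V$, and $U^{m,T}$ is normalized. The proof of Lemma~\ref{lem:dual} applies on a finite horizon. It gives a trajectory from $(1,1)$ with $X_T=\hat X$ and $Y_T=V'(\hat X)$.

Define $N_n(\{\theta_i\}):=E[k_i\hat X^{1-\gamma_i}\,|\,\cG_n]$. Then $N_0=m$, and $N_n$ has total mass $X_nY_n$. For $(x,y)\in\Gamma(V)$ and $\lambda=x/\hat X$,
\[
aY_Tx+bX_Ty=\sum_iN_T(\{\theta_i\})(a\lambda+b\lambda^{-\gamma_i})\geq\sum_iN_T(\{\theta_i\})\,a^{\theta_i}b^{1-\theta_i},
\]
because a sum of two positive numbers dominates their weighted geometric means. So \eqref{eq:weighted} holds at time $T$. It holds at earlier times because its left side is a supermartingale, by \eqref{eq:super}, and its right side is a martingale.

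Finally, $E[V(xX')]=\sum_ik_iE[\hat X^{1-\gamma_i}g_{\gamma_i}(xX'/\hat X)]$. Taking $X'=\hat X$ gives the lower bound in \eqref{eq:bounds}. The inequality $g_\gamma(s)\leq g_\gamma^*(y)+sy$, together with $E[V'(\hat X)X']\leq1$, gives the upper bound. \hfill$\Box$

\end{document}
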